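\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\allowdisplaybreaks

\title{Quadratic forms of stationary functional time series\\ under sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

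\begin{document}
\maketitle

\begin{abstract}
We prove a limit theorem for quadratic forms of a stationary Hilbert-valued time series with an arbitrary weight matrix. If the physical dependence coefficients are summable in $L^4$, the form is asymptotically Gaussian whenever the operator norm of the matrix is negligible relative to its Frobenius norm. This condition is also necessary. A new moment inequality extends the theorem to series with only $p\in(2,4)$ moments. For lag window estimators of the spectral density operator with lag parameter of order $T^\beta$, it yields an exact threshold: the central limit theorem holds for all series whose $L^p$ coefficients satisfy $\sum_j j^\alpha\delta_{p,j}<\infty$ if and only if
$\beta\ge(4-p)/\{4-p+4p\min(\alpha,\frac12-\frac1p)\}$.
\end{abstract}

\noindent\textbf{\textit{AMS subject classification:}} Primary 60F05, 60G10, 62M15; Secondary 62M10.

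\section{Introduction}

Many second order statistics of a stationary time series $\{X_t:t\in\Z\}$ with values in a separable Hilbert space $H$ are quadratic forms
\begin{equation}\label{eq:Q}
\hat{\mathcal Q}_T=\sum_{s,t=1}^T a_{st}\,X_s\otimes X_t ,
\end{equation}
with a deterministic matrix $A=A_T=(a_{st})$. Sample autocovariance operators and spectral means are of this type. So is the lag window estimator
\begin{equation}\label{eq:Fhat}
\hat\F^{\lambda}=\frac1{2\pi T}\sum_{s,t=1}^T w\Big(\frac{s-t}{B}\Big)e^{-\im\lambda(s-t)}X_s\otimes X_t
\end{equation}
of the spectral density operator. Here $B=B_T$ is the lag parameter, the reciprocal of the bandwidth, and $\lambda=0$ corresponds to the long-run covariance operator.

For independent real data the theory is classical. De Jong \cite{dJ} showed that a form with zero diagonal is asymptotically normal when $\|A\|_\op=o(\|A\|_F)$. If no row of $A$ is influential, the law of such a form is close to that of its Gaussian counterpart \cite{Rotar,GT,NPR}. There are extensions to linear processes \cite{BGK,GK}, in \cite{BGK} with only $2+\delta$ moments, and to martingale differences \cite{GTT}. For general nonlinear processes more has been asked of the weights. Wu and Shao \cite{WS} and Liu and Wu \cite{LW} treat smooth Toeplitz weights under four moments, and \cite{LS,Zhang} treat banded weights. Zhou \cite{Zhou} obtains de Jong's criterion and a Gaussian approximation, even for nonstationary series, but with smooth weights, more than eight moments and geometrically decaying dependence.

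In the functional setting, the estimator \eqref{eq:Fhat} or its smoothed periodogram version is known to be asymptotically normal under cumulant conditions of all orders \cite{PT} and for Gaussian processes \cite{KSH}. Spectral means are treated in \cite{RKP} under at least four moments. The result closest to ours is Theorem 3.1 of van Delft \cite{vD}. It is a central limit theorem for \eqref{eq:Q} when the physical dependence coefficients are summable in $L^4$ and $A$ is a modulated Toeplitz matrix satisfying four regularity conditions.

We improve that theorem in two directions. First, under the same dependence assumption, all structure of the weights is replaced by de Jong's condition, which is also necessary. We further identify the limit laws, Gaussian or not, when no row and no single diagonal of $A$ is influential. Second, we go below four moments and determine how moments, dependence and bandwidth trade off for \eqref{eq:Fhat}. For instance, three moments suffice for $B\asymp T^{1/3}$ under a mild decay of dependence, and no smaller number does. To our knowledge both results are new already for $H=\R$.

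Coupling and $m$-dependent approximation are used as in \cite{Wu,LW,vD}. The exponent $\frac12-\frac1p$ is familiar from Nagaev inequalities for linear statistics \cite{LXW,WW}, and the use of the fourth cumulant as a test of normality comes from \cite{dJ,NP}. The main new tool is a moment inequality for $p<4$. It rests on a martingale decomposition backwards in time, which makes each coupling error a function of finitely many innovations.

Section \ref{sec:frame} fixes the notation. Section \ref{sec:main} contains the inequality and the limit theorem, and Section \ref{sec:spec} applies them to \eqref{eq:Fhat}. Section \ref{sec:sharp} shows that the resulting conditions are sharp. The technical proofs are in the appendices.

\section{Framework}\label{sec:frame}

The space $H$ is real and separable, and $H\otimes H$ is identified with the Hilbert--Schmidt operators. We write $|\cdot|$ for the norm of any Hilbert space and $\|Z\|_p=(\E|Z|^p)^{1/p}$. For $K$ in the complexification of $H\otimes H$ and $e,f\in H$, put $K_{ef}=\langle K,e\otimes f\rangle$. The letter $C$ denotes constants that may change from line to line.

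A \emph{causal process} is a centered sequence $X_t=g(\epsilon_t,\epsilon_{t-1},\dots)$, where the $\epsilon_t$ are i.i.d.\ in some measurable space. A superscript $\{v\}$ indicates that $\epsilon_v$ has been replaced by an independent copy. Following \cite{Wu}, set
\[
\delta_{p,j}(X)=\|X_j-X_j^{\{0\}}\|_p,\qquad
\Theta_{p,\alpha}(X)=\sum_{j\ge0}(j+1)^\alpha\delta_{p,j}(X),\qquad \Theta_p=\Theta_{p,0}.
\]
The coefficients $\nu_{\mathbb H,p}(X_j)$ of \cite{vD} lie between $\delta_{p,j}/2$ and $\delta_{p,j}$. Hence Assumption 3.1 of that paper says exactly that $\Theta_4(X)<\infty$.

Let $\E^v=\E[\,\cdot\mid\epsilon_v,\epsilon_{v+1},\dots]$ and
\[
W_{u,j}=(\E^u-\E^{u+1})X_{u+j}=\E^u\big(X_{u+j}-X_{u+j}^{\{u\}}\big).
\]
This is a function of $\epsilon_u,\dots,\epsilon_{u+j}$ whose integral over $\epsilon_u$ vanishes, and
\begin{equation}\label{eq:W}
X_t=\sum_{j\ge0}W_{t-j,j},\qquad \|W_{u,j}\|_p\le\delta_{p,j}(X).
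\end{equation}
Terms with different $u$ are uncorrelated. Therefore, with $C_h=\E X_h\otimes X_0$,
\begin{equation}\label{eq:lin}
\Big\|\sum_tc_tX_t\Big\|_2\le\Theta_2(X)\Big(\sum_t|c_t|^2\Big)^{1/2},\qquad \sum_{h\in\Z}|C_h|\le\Theta_2(X)^2 .
\end{equation}
If $\Theta_2(X)<\infty$, the spectral density operator $\F^\lambda=(2\pi)^{-1}\sum_hC_he^{-\im\lambda h}$ is thus continuous in $\lambda$.

The \emph{Gaussian analogue} $G$ of $X$ is the centered stationary Gaussian process with autocovariances $C_h$. It can be realized as the causal process $G_t=\sum_j\Gamma_{t-j,j}$, where the sequences $(\Gamma_{u,j})_{j\ge0}$ are i.i.d.\ in $u$ and Gaussian with the covariance of $(W_{u,j})_{j\ge0}$. Since Gaussian moments are equivalent, every bounded linear map $L$ satisfies
\begin{equation}\label{eq:G}
\Theta_4(LG)\le C\,\Theta_2(LX).
\end{equation}

\section{Main result}\label{sec:main}

To cover complex weights and joint convergence at once, we let $a_{st}\in\R^d$, so that $\hat{\mathcal Q}_T\in(H\otimes H)^d$. Let $A^{(1)},\dots,A^{(d)}$ be the coordinate matrices, set $a_{st}=0$ outside $\{1,\dots,T\}^2$, and define
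\[
\|A\|_F^2=\sum_{s,t}|a_{st}|^2,\qquad \|A\|_\op=\max_k\|A^{(k)}\|_\op,\qquad
\rho^2=\max_s\max\Big(\sum_t|a_{st}|^2,\sum_t|a_{ts}|^2\Big).
\]
We assume $A\ne0$. Let $\mu=\mu_T$ and $B=B_T\ge1$ be any numbers such that
\begin{equation}\label{eq:muB}
\max_{s,t}|a_{st}|\le\mu,\qquad \rho^2\le\mu^2B .
\end{equation}
Throughout, $\alpha_p=\frac12-\frac1p$. Our starting point is the following inequality.

\begin{prop}\label{prop:mom}
Let $d=1$ and $2<p\le4$. Let $X,Y$ be causal processes in the same innovations with $\Theta_p(X),\Theta_p(Y)<\infty$, and put $Q=\sum_{s,t}a_{st}X_s\otimes Y_t$. Then
\[
\|Q-\E Q\|_{p/2}\le C_p\Big\{\|A\|_F\,\Theta_p(X)\Theta_p(Y)+\mu T^{2/p}K_B(X)K_B(Y)\Big\},
\]
where $K_B(X)=\sum_{j\ge0}\min(j+1,B)^{\alpha_p}\delta_{p,j}(X)$. For $p=4$ the second term can be omitted.
\end{prop}

The proof is in Appendix \ref{app:mom}. The case $p=4$ is a routine version of the bounds in \cite{LW,vD}; the content lies in $p<4$. Since $K_B\le B^{\alpha_p-\alpha}\Theta_{p,\alpha}$ for $0\le\alpha\le\alpha_p$, the inequality suggests the following assumption.

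\begin{assumption}\label{as:main}
$X$ is a causal process and one of the following holds.
\begin{itemize}
\item[(A)] $\Theta_4(X)<\infty$.
\item[(B)] For some $2<p<4$ and $0\le\alpha\le\alpha_p$, we have $\Theta_{p,\alpha}(X)<\infty$ and
$\mu T^{2/p}B^{2(\alpha_p-\alpha)}=O(\|A\|_F)$.
\end{itemize}
\end{assumption}

Case (A) places no restriction on the weights. The three further conditions that will appear are
\begin{gather}
\|A\|_\op=o(\|A\|_F),\label{eq:op}\\
\rho=o(\|A\|_F),\label{eq:row}\\
\sum_t|a_{t,t+h}|^2=o(\|A\|_F^2)\quad\text{for each }h\in\Z.\label{eq:diag}
\end{gather}
Condition \eqref{eq:op} implies \eqref{eq:row}. In case (B), both \eqref{eq:row} and \eqref{eq:diag} hold automatically, because $T\mu^2=o(\|A\|_F^2)$.

Write $\xi_T(X)=(\hat{\mathcal Q}_T-\E\hat{\mathcal Q}_T)/\|A\|_F$. A \emph{limit point} is a limit in distribution along a subsequence. Gaussian laws may be degenerate.

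\begin{thm}\label{thm:main}
Suppose Assumption \ref{as:main} holds, and let $G$ be the Gaussian analogue of $X$.
\begin{enumerate}
\item[(i)] The sequence $\xi_T(X)$ is tight. In case (A), $|\xi_T(X)|^2$ is uniformly integrable, so the covariance of a limit point is the limit of the covariances.
\item[(ii)] Under \eqref{eq:op}, every limit point of $\xi_T(X)$ is centered Gaussian.
\item[(iii)] Under \eqref{eq:row}, all limit points of $\xi_T(X)$ are Gaussian if and only if all limit points of $\xi_T(G)$ are. If, for some $e,f\in H$, the spectral density matrix of $(\langle X_t,e\rangle,\langle X_t,f\rangle)$ is nonsingular at every frequency, this happens if and only if \eqref{eq:op} holds.
\item[(iv)] Under \eqref{eq:row} and \eqref{eq:diag}, the Prokhorov distance between the laws of $\xi_T(X)$ and $\xi_T(G)$ tends to zero.
\end{enumerate}
\end{thm}

If the $A^{(k)}$ are symmetric, it suffices in (iii) that one coordinate $\langle X_t,e\rangle$ has a positive spectral density. For Gaussian $X$ the necessity of \eqref{eq:op} does not use \eqref{eq:row}. Thus, if $\dim H\ge2$, a sequence of weights produces only Gaussian limits for all processes with $\Theta_4<\infty$ exactly when \eqref{eq:op} holds.

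Part (ii) includes forms whose variance involves fourth order cumulants, such as sample autocovariances. Part (iv) includes noncentral limits, such as those of \eqref{eq:Fhat} with $B\asymp T$. For smooth Toeplitz weights the limit is explicit.

\begin{cor}\label{cor:toep}
Let $A=(c_{s-t})$, with real numbers $c_h=c_{-h}$ depending on $T$. Suppose that Assumption \ref{as:main} and \eqref{eq:op} hold, and that
\begin{equation}\label{eq:smooth}
T\sum_{h=1}^{T-1}(c_h-c_{h-1})^2=o(\|A\|_F^2).
\end{equation}
Let $\hat{\mathcal Q}^\lambda_T$ be the form with weights $c_{s-t}e^{-\im\lambda(s-t)}$. Then, jointly for finitely many $\lambda$,
\[
(\hat{\mathcal Q}_T^\lambda-\E\hat{\mathcal Q}_T^\lambda)/(2\pi\|A\|_F)\Rightarrow\mathfrak Z^\lambda .
\]
The $\mathfrak Z^\lambda$ are jointly centered complex Gaussian with $\overline{\mathfrak Z^\lambda}=\mathfrak Z^{-\lambda}$, and, with congruences taken modulo $2\pi$,
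\begin{equation}\label{eq:cov}
\E\,\mathfrak Z^\lambda_{ef}\overline{\mathfrak Z^{\lambda'}_{e'f'}}
=1_{\{\lambda\equiv\lambda'\}}\F^\lambda_{ee'}\overline{\F^\lambda_{ff'}}
+1_{\{\lambda\equiv-\lambda'\}}\F^\lambda_{ef'}\overline{\F^\lambda_{fe'}} .
\end{equation}
\end{cor}

\begin{remark}[Comparison with \cite{vD}]
Theorem 3.1 of \cite{vD} is contained in case (A) of the corollary. With $\varrho^2=\sum_{h=1}^Tc_h^2$, conditions (i) and (iii) of Assumption 3.2 there read $T\varrho^2=O(\|A\|_F^2)$ and $\sum_{h=1}^T(c_h-c_{h-1})^2=o(\varrho^2)$. They give \eqref{eq:smooth}. Let $U$ be the strictly upper triangular part of $A$. Condition (iv) there says that the squared off-diagonal entries of $UU^\top$ sum to $o(\|A\|_F^4)$. The diagonal entries contribute at most $T\varrho^4$, so $\|U\|_\op^4\le\|UU^\top\|_F^2=o(\|A\|_F^4)$. Since $|c_0|\le\|A\|_F/\sqrt T$, \eqref{eq:op} follows.

The weights in \cite{vD} are written as operators $\phi$, subject to $\phi x\otimes y=x\otimes\phi^\dagger y$. This identity holds for all $x,y$ only if $\phi$ is scalar, and the limiting covariance given there is that of the scalar case. We do not treat non-scalar operator weights.
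\end{remark}

The proof of Theorem \ref{thm:main} reduces the problem to the next lemma, which is proved in Appendix \ref{app:cum}. We write $\cum_n$ for the $n$th cumulant.

\begin{lemma}\label{lem:cum}
Let $x=(x_{t,l})_{t\le T,\,l\le m}$ be centered real random variables, bounded by $2m$ and $m$-dependent in $t$, with covariance matrix $\Sigma$. Let $S$ be a symmetric matrix with $\|S\|_F\le1$ and maximal row norm $\rho_S$. Let $\sigma_S^2$ be the sum of its squared entries whose two time indices differ by at most $3m$. Put $R=x^\top Sx$ and $M=\Sigma^{1/2}S\Sigma^{1/2}$. There is a vector $z$ with $|z|^2\le\var R$ such that, for $n\ge3$,
\begin{equation}\label{eq:cum}
\cum_nR=2^{n-1}(n-1)!\,\tr M^n+2^{n-3}n!\,z^\top M^{n-2}z+O(\rho_S).
\end{equation}
Moreover, $z^\top M^{n-2}z=O(\sigma_S^2)$ and $\var R=2\tr M^2+O(\sigma_S^2)$. The implied constants depend only on $m$ and $n$.
\end{lemma}

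For every $n\ge2$, the quantity $2^{n-1}(n-1)!\tr M^n$ is the $n$th cumulant of the same form in Gaussian variables.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $\|A\|_F=1$. In case (A), put $p=4$ and $\alpha=0$.

\emph{Step 1: approximation.} Let $\tau_m$ be the metric projection onto the ball of radius $m$ in $H$, and $\pi_m$ the projection onto the first $m$ vectors of an orthonormal basis. Let $X^{[m]}_t$ be $\pi_m\tau_m(\E^{t-m}X_t)$ minus its mean. This process is bounded, finite-dimensional and $m$-dependent. Conditional expectation contracts $L^p$ and both projections are $1$-Lipschitz, so $\delta_{p,j}(X^{[m]})\le\delta_{p,j}(X)$. Also $X_0^{[m]}\to X_0$ in $L^p$, and
\[
\delta_{p,j}(X-X^{[m]})\le2\min\big(\delta_{p,j}(X),\|X_0-X_0^{[m]}\|_p\big).
\]
Dominated convergence gives $\Theta_{p,\alpha}(X-X^{[m]})\to0$. By bilinearity and Proposition \ref{prop:mom}, applied to each coordinate,
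\begin{equation}\label{eq:apprX}
\lim_{m\to\infty}\sup_T\|\xi_T(X)-\xi_T(X^{[m]})\|_{p/2}=0 .
\end{equation}
Let $(G,G^{[m]})$ be the Gaussian analogue of $(X,X^{[m]})$. By \eqref{eq:G} and the case $p=4$ of the proposition,
\begin{equation}\label{eq:apprG}
\lim_{m\to\infty}\sup_T\|\xi_T(G)-\xi_T(G^{[m]})\|_2=0,\qquad \sup_{T,m}\|\xi_T(G^{[m]})\|_2<\infty .
\end{equation}

Fix $\chi\in(H\otimes H)^d$ with $|\chi|\le1$. Let $R_T$, $R_{T,m}$, $R^G_T$, $R^G_{T,m}$ be the inner products of $\chi$ with $\xi_T(X)$, $\xi_T(X^{[m]})$, $\xi_T(G)$, $\xi_T(G^{[m]})$. Up to centering, $R_{T,m}$ has the form in Lemma \ref{lem:cum}. There $S$ is the symmetrization of a sum of $d$ Kronecker products of $A^{(k)}$ with a finite section of $\chi^{(k)}$. By the Cauchy--Schwarz inequality,
\[
\|S\|_F\le1,\qquad \rho_S\le\rho,\qquad \|S\|_\op\le\sqrt d\,\|A\|_\op,\qquad \sigma_S^2\le\sum_{|s-t|\le3m}|a_{st}|^2 .
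\]
For fixed $m$, $\|\Sigma\|_\op$ is bounded in $T$, and by the lemma so is each moment of $R_{T,m}$. Thus $\xi_T(X^{[m]})$ is bounded in $L^4$ and lies in a fixed finite-dimensional space. Together with \eqref{eq:apprX}, this proves (i). By \eqref{eq:G}, part (i) applies to $G$ as well.

\emph{Step 2: proof of (iv).} Under \eqref{eq:row} and \eqref{eq:diag}, the lemma gives $\cum_nR_{T,m}-\cum_nR^G_{T,m}\to0$ for all $n$ and $m$. Since $|\cum_nR^G_{T,m}|\le C^nn!$, the limit points of $R^G_{T,m}$ are determined by their moments. Hence the difference of the characteristic functions of $R_{T,m}$ and $R_{T,m}^G$ tends to zero pointwise. By \eqref{eq:apprX} and \eqref{eq:apprG}, the same holds for $R_T$ and $R_T^G$. As $\chi$ is arbitrary and both sequences are tight, (iv) follows.

\emph{Step 3: a criterion for normality.} Assume \eqref{eq:row}, and put
\[
k_T=\cum_4R_T^G,\qquad k_{T,m}=\cum_4R^G_{T,m}=48\tr M^4 .
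\]
All $L^r$ norms are equivalent on the second Wiener chaos \cite[Chapter 5]{Janson}. Hence, by \eqref{eq:apprG}, these numbers are bounded and $\sup_T|k_{T,m}-k_T|\to0$. We claim that
\begin{equation}\label{eq:claim}
\text{if $R_T\Rightarrow\zeta$ and $k_T\to k$ along a subsequence, then $\zeta$ is Gaussian if and only if $k=0$.}
\end{equation}

Pass to a further subsequence along which, for every $m$, we have $k_{T,m}\to k_m$ and $R_{T,m}\Rightarrow\zeta_m$. All moments of $R_{T,m}$ then converge. Moreover $k_m\to k$, and $\zeta_m\Rightarrow\zeta$ by \eqref{eq:apprX}. The variances of the $\zeta_m$ are bounded in $m$. In case (A) this follows from Proposition \ref{prop:mom}. In case (B) it follows from \eqref{eq:diag}, the last assertion of the lemma and \eqref{eq:apprG}.

Now use $2\tr M^2=\var R^G_{T,m}\le C$, $\|M\|_\op\le k_{T,m}^{1/4}$ and $z^\top M^2z\ge0$ in \eqref{eq:cum}. We obtain
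\[
\cum_4\zeta_m\ge k_m,\qquad |\cum_n\zeta_m|\le C_n\,k_m^{(n-2)/4}\quad(n\ge3),
\]
with $C_n$ independent of $m$. Each moment of $\zeta_m$ is therefore bounded in $m$, and so converges to that of $\zeta$. The two inequalities thus hold for $\zeta$ and $k$. Since $k\ge0$, this proves \eqref{eq:claim}.

\emph{Step 4: proofs of (ii) and (iii).} By tightness and \eqref{eq:claim}, all limit points of $\xi_T(X)$ are Gaussian if and only if $k_T\to0$ for every $\chi$. This criterion is the same for $X$ and for $G$, which is the first assertion of (iii).

Under \eqref{eq:op} we have $\tr M^4\le\|\Sigma\|_\op^4\|S\|_\op^2\to0$ for each $m$, so $k_T\to0$. This proves (ii). The limits are centered because $\xi_T(X)$ is centered and bounded in $L^{p/2}$.

Conversely, let $e,f$ be as in (iii), scaled to norm one, and let $\chi$ have $e\otimes f$ as its $k$th and only nonzero coordinate. Then $R_T^G$ is a centered form in $2T$ Gaussian variables whose symmetric matrix has norm $\frac12\|A^{(k)}\|_\op$. Their covariance matrix is at least $cI$, with $c>0$ independent of $T$. Hence $k_T\ge3c^4\|A^{(k)}\|_\op^4$, and $k_T\to0$ forces \eqref{eq:op}. For symmetric $A^{(k)}$ one can use $e\otimes e$ instead. If $X$ is Gaussian, all moments of $R_T$ are bounded, so Gaussian limits imply $k_T\to0$ without \eqref{eq:row}.
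\end{proof}

\section{Estimation of the spectral density operator}\label{sec:spec}

We now turn to \eqref{eq:Fhat}, with the class of windows used in \cite{vD}. The proofs are in Appendix \ref{app:spec}.

\begin{assumption}\label{as:w}
The function $w$ is even and bounded. It is continuous at zero and at all but finitely many other points, with $w(0)=1$ and $\kappa=\int w^2<\infty$. Moreover,
\[
\lim_{N\to\infty}\sup_{B\ge1}B^{-1}\sum_{|h|\ge NB}w^2(h/B)=0 .
\]
The lag parameter satisfies $B\to\infty$ and $B=o(T)$.
\end{assumption}

\begin{thm}\label{thm:spec}
Suppose Assumption \ref{as:w} holds. Let $X$ be a causal process with $\Theta_{p,\alpha}(X)<\infty$ for some $2<p\le4$ and $\alpha\ge0$, and suppose that
\begin{equation}\label{eq:star}
(T/B)^{1/p-1/4}=O\big(B^{\min(\alpha,\alpha_p)}\big).
\end{equation}
Then, jointly for finitely many $\lambda$ and with $\mathfrak Z^\lambda$ as in \eqref{eq:cov},
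\[
\sqrt{T/B}\,\big(\hat\F^\lambda-\E\hat\F^\lambda\big)\Rightarrow\sqrt\kappa\,\mathfrak Z^\lambda .
\]
In particular, the limits at distinct frequencies in $[0,\pi]$ are independent.
\end{thm}

For $p=4$, condition \eqref{eq:star} is void and we recover Theorem 4.2 of \cite{vD}, where the factor $\kappa$ in the covariance is printed as $\kappa^2$. For $\alpha\ge\alpha_p$, the condition reads $T^{4/p-1}=O(B)$.

\begin{remark}[Bias]
If $\sum_h|h|\,|C_h|<\infty$ and $w(x)=1+O(|x|)$, then $|\E\hat\F^\lambda-\F^\lambda|=O(1/B)$. One may therefore center at $\F^\lambda$ when $B/T^{1/3}\to\infty$, as in \cite{vD}. Throughout that range, \eqref{eq:star} holds with $p=3$ and $\alpha=1/6$.
\end{remark}

\begin{remark}[Unknown mean]
By \eqref{eq:lin}, subtracting the sample mean from the data changes $\hat{\mathcal Q}_T$ by $O(\|A\|_\op)$ in $L^1$. Under \eqref{eq:op} this does not affect any of the limits above.
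\end{remark}

\section{Sharpness of the moment and dependence conditions}\label{sec:sharp}

When \eqref{eq:star} fails, asymptotic normality can already break down for the long-run variance of a real series, for every admissible window.

\begin{thm}\label{thm:sharp}
Suppose Assumption \ref{as:w} holds, and let $2<p<4$ and $\alpha\ge0$. Assume that either
\begin{itemize}
\item[(a)] $T^{4/p-1}/B$ is unbounded, or
\item[(b)] $(T/B)^{1/p-1/4-\eta}B^{-\alpha}$ is unbounded for some $\eta>0$.
\end{itemize}
Then there is a real causal process with $\Theta_{p,\alpha}(X)<\infty$ such that $\sqrt{T/B}\,(\hat\F^0-m_T)$ is not tight for any choice of constants $m_T$. In case (a) the process is i.i.d. In case (b), if $B\ge T^\beta$ eventually for some $\beta>0$, it can be chosen with $\E X_0^4<\infty$.
\end{thm}

The proof is in Appendix \ref{app:sharp}. Comparing the exponents in Theorems \ref{thm:spec} and \ref{thm:sharp} gives the exact threshold.

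\begin{cor}
Let $2<p<4$ and $\alpha\ge0$, and suppose Assumption \ref{as:w} holds with $B\asymp T^\beta$, $0<\beta<1$. The conclusion of Theorem \ref{thm:spec} holds for all causal processes with $\Theta_{p,\alpha}(X)<\infty$ if and only if
\[
\beta\ \ge\ \frac{4-p}{4-p+4p\min(\alpha,\frac12-\frac1p)} .
\]
\end{cor}

Two cases are settled for all lag parameters, polynomial or not. If $\alpha\ge\alpha_p$, condition \eqref{eq:star} is necessary and sufficient. If $\alpha=0$, condition (b) always holds. So the exponent $4$ in the summability assumption of \cite{LW,vD} cannot be lowered for any $B=o(T)$ unless some decay is added. For $0<\alpha<\alpha_p$ and non-polynomial $B$, our necessary and sufficient conditions differ by a factor $(T/B)^{o(1)}$. We do not determine that factor.

\appendix

\section{A moment inequality for bilinear forms}\label{app:mom}

Let $q=p/2\in(1,2]$ and $q'=q/(q-1)$, so that $1/(2q')=\alpha_p$. In this appendix, constants depend only on $p$. We use the following standard facts \cite{HNVW}.

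First, martingale differences $d_u$ in a Hilbert space satisfy Burkholder's inequality
\[
\Big\|\sum_u d_u\Big\|_q\le C\Big\|\Big(\sum_u|d_u|^2\Big)^{1/2}\Big\|_q ,
\]
and likewise in $L^4$. Second, $\ell^{q'}$ has type $q$: independent centered $\ell^{q'}$-valued variables satisfy $\E\|\sum_u\zeta_u\|^q\le C\sum_u\E\|\zeta_u\|^q$. Third, if $p\le r<\infty$, martingale differences $d_u=(d_u(v))_v$ in $\ell^r(H)$ satisfy
\begin{equation}\label{eq:umd}
\Big\|\sum_ud_u\Big\|_{L^p(\ell^r(H))}\le C_{p,r}\Big\|\Big(\Big(\sum_u|d_u(v)|^2\Big)^{1/2}\Big)_v\Big\|_{L^p(\ell^r)} .
\end{equation}
Indeed, the UMD property of $\ell^r(H)$ allows one to insert random signs. One then applies Jensen's inequality to the expectation over the signs, and the Kahane--Khintchine inequality in each coordinate.

\begin{lemma}\label{lem:pos}
Let $(b_{vu})$ be a $T\times T$ array with entries in $[0,1]$ whose row and column sums are at most $\ell$. Let $z_u$ be a real function of $\epsilon_u,\dots,\epsilon_{u+n-1}$ with $\|z_u\|_q\le1$. Then
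\[
\Big\|\Big(\sum_ub_{vu}(z_u-\E z_u)\Big)_v\Big\|_{L^q(\ell^{q'})}\le C\,T^{1/q}\ell^{1/q'}\min(n,\ell)^{1/q'} .
\]
\end{lemma}

\begin{proof}
Each column has $\ell^{q'}$ norm at most $\ell^{1/q'}$. Split the indices $u$ into residue classes modulo $n$, of sizes $T_1,\dots,T_n$. Within a class the summands are independent. The type inequality therefore gives the bound
\[
C\ell^{1/q'}\sum_kT_k^{1/q}\le C\ell^{1/q'}n^{1/q'}T^{1/q}.
\]
On the other hand, the array has norm at most $1$ from $\ell^1$ to $\ell^\infty$, and at most $\ell$ on $\ell^2$ by Schur's test. By the Riesz--Thorin theorem, its norm from $\ell^q$ to $\ell^{q'}$ is at most $\ell^{2/q'}$. This gives the bound $C\ell^{2/q'}T^{1/q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
We may assume $\mu=1$. We have $Q-\E Q=\sum_{v\le T}(\E^v-\E^{v+1})Q$ and $(\E^v-\E^{v+1})Q=\E^v(Q-Q^{\{v\}})$, where
\[
Q-Q^{\{v\}}=\sum_{s\ge v}\big(X_s-X_s^{\{v\}}\big)\otimes\sum_ta_{st}Y_t
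+\sum_{t\ge v}\Big(\sum_sa_{st}X_s^{\{v\}}\Big)\otimes\big(Y_t-Y_t^{\{v\}}\big).
\]
Put
\[
D^X_{v,i}=\big(\E^v|X_{v+i}-X_{v+i}^{\{v\}}|^2\big)^{1/2}.
\]
This is a function of $\epsilon_v,\dots,\epsilon_{v+i}$ only, and $\|D^X_{v,i}\|_p\le\delta_{p,i}(X)$. For any function $N$ of the innovations, $\E^v|N^{\{v\}}|^2=\E^{v+1}|N|^2$. The conditional Cauchy--Schwarz inequality thus gives
\[
|(\E^v-\E^{v+1})Q|\le\sum_{i\ge0}D^X_{v,i}\Big(\E^v\Big|\sum_ta_{v+i,t}Y_t\Big|^2\Big)^{1/2}
+\sum_{i\ge0}D^Y_{v,i}\Big(\E^{v+1}\Big|\sum_sa_{s,v+i}X_s\Big|^2\Big)^{1/2}.
\]
Expand the inner sums by \eqref{eq:W}, apply Burkholder's and Minkowski's inequalities, and take out the factors $\delta_{p,i}$ and $\delta_{p,j}$. It then suffices to prove, for fixed $i,j\ge0$ and $\iota\in\{0,1\}$, that
\begin{equation}\label{eq:J}
J:=\Big\|\Big(\sum_vD_v^2\,\E^{v+\iota}\Big|\sum_uc_{vu}W_u\Big|^2\Big)^{1/2}\Big\|_q\le C(\|A\|_F+\Lambda),
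\end{equation}
where $\Lambda=T^{1/q}\min(i+1,B)^{\alpha_p}\min(j+1,B)^{\alpha_p}$, and that $\Lambda$ can be omitted if $p=4$. In \eqref{eq:J}:
\begin{itemize}
\item $(c_{vu})$ is $A$ or $A^\top$ with shifted indices, so $u$ and $v$ each range over $T$ consecutive integers;
\item $D_v\ge0$ is a function of $\epsilon_v,\dots,\epsilon_{v+i}$ with $\|D_v\|_p\le1$;
\item $W_u$ is a function of $\epsilon_u,\dots,\epsilon_{u+j}$ with $\E^{u+1}W_u=0$ and $\|W_u\|_p\le1$.
\end{itemize}

If $p=4$, then $J^2\le\sum_v\|D_v\|_4^2\,\|\sum_uc_{vu}W_u\|_4^2\le C\|A\|_F^2$ by Burkholder's inequality.

Let $p<4$. Conditional orthogonality gives
\[
\E^{v+\iota}\Big|\sum_uc_{vu}W_u\Big|^2=\Big|\sum_{u\ge v+\iota}c_{vu}W_u\Big|^2+\sum_{u<v+\iota}c_{vu}^2\,\E^{v+\iota}|W_u|^2 .
\]
Put $Z_u=\sup_v\E^v|W_u|^2$, so that $\|Z_u\|_q\le C$ by Doob's inequality. If $u<v-j$, then $\E^{v+\iota}|W_u|^2=\E|W_u|^2\le1$. The last display is therefore at most
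\[
2\Big|\sum_{u>v+i}c_{vu}W_u\Big|^2+\sum_{u<v-j}c_{vu}^2+\sum_{v-j\le u\le v}c_{vu}^2Z_u+2|N_v|^2,
\qquad N_v=\sum_{v+\iota\le u\le v+i}c_{vu}W_u .
\]
Let $J_1,\dots,J_4$ be the contributions of these four terms to $J$.

\emph{The terms $J_1$ and $J_2$.} The first two terms are independent of $D_v$. Bounding the $L^q$ norm by the $L^2$ norm gives $J_1+J_2\le C\|A\|_F$.

\emph{The term $J_3$.} Put $b_{uv}=c_{vu}^2\,1_{\{v-j\le u\le v\}}$. The row and column sums of this array are at most $\min(j+1,B)$. By H\"older's inequality,
\[
\sum_uZ_u\sum_vb_{uv}D_v^2\le\sum_uZ_u\sum_vb_{uv}\E D_v^2
+\|(Z_u)_u\|_{\ell^q}\Big\|\Big(\sum_vb_{uv}(D_v^2-\E D_v^2)\Big)_u\Big\|_{\ell^{q'}} .
\]
The first sum on the right has expectation at most $C\|A\|_F^2$. For the product, use $\|(UV)^{1/2}\|_q^2\le\|U\|_q\|V\|_q$, the bound $\|(Z_u)_u\|_{L^q(\ell^q)}\le CT^{1/q}$, and Lemma \ref{lem:pos} with $n=i+1$. This gives $J_3\le C(\|A\|_F+\Lambda)$.

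\emph{The term $J_4$.} Let $r=2q'$, so that $1/p+1/r=1/2$ and $r\ge p$. Introduce the weights
\[
\omega_v=1+T\|A\|_F^{-2}\sum_uc_{vu}^2,\qquad \sum_v\omega_v=2T .
\]
By H\"older's inequality,
\[
J_4^2\le2\big\|(\omega_v^{1/p}D_v)_v\big\|^2_{L^p(\ell^p)}\,\big\|(\omega_v^{-1/p}N_v)_v\big\|^2_{L^p(\ell^r(H))} .
\]
The first squared norm is at most $(2T)^{1/q}$. Now put $b_{vu}=c_{vu}^2\,1_{\{v+\iota\le u\le v+i\}}$, whose row and column sums are at most $\min(i+1,B)$. By \eqref{eq:umd}, the second squared norm is at most
\[
C\Big\|\Big(\omega_v^{-1/q}\sum_ub_{vu}|W_u|^2\Big)_v\Big\|_{L^q(\ell^{q'})} .
\]
Split $|W_u|^2$ into its mean and a centered part. The mean contributes at most $\omega_v^{1/q'}\|A\|_F^2/T$ to coordinate $v$, and this vector has $\ell^{q'}$ norm $(2T)^{1/q'}\|A\|_F^2/T$. For the centered part, use $\omega_v\ge1$ and Lemma \ref{lem:pos} with $n=j+1$. Altogether $J_4^2\le C(\|A\|_F^2+\Lambda^2)$, which proves \eqref{eq:J}.
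\end{proof}

\section{Cumulants of the approximating forms}\label{app:cum}

\begin{proof}[Proof of Lemma \ref{lem:cum}]
Write $S=(s_{ab})$, where $a,b$ stand for pairs $(t,l)$. For $n\ge2$, the Leonov--Shiryaev formula \cite{LeoShi} states that
\[
\cum_nR=\sum_\pi\sum_{a_1,\dots,a_{2n}}\prod_{k=1}^ns_{a_{2k-1}a_{2k}}\prod_{V\in\pi}\cum(x_{a_i}:i\in V).
\]
Here $\pi$ runs over the partitions of $\{1,\dots,2n\}$ for which the multigraph with the blocks as vertices and the pairs $\{2k-1,2k\}$ as edges is connected. Partitions with a singleton contribute zero. In the others, every vertex meets at least two distinct edges, a loop counting as one edge.

Suppose first that some vertex $V_0$ meets at least three edges. The cumulant of a block is bounded, and it vanishes unless all its time indices are within $2nm$ of each other. Choose one time index $t_V$ in each block. Fix the offsets of the remaining time indices and all the coordinates $l$; the number of choices is bounded. The contribution of $\pi$ is then at most a constant times a sum of boundedly many expressions
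\[
\sum_{(t_V)}\ \prod_{e=\{V,V'\}}f_e(t_V,t_{V'}),
\]
where each $f_e\ge0$ has $\ell^2$ norm at most $1$, and row and column norms at most $\rho_S$.

Fix $t_{V_0}=t$ and sum over the other variables one at a time. Each of them occurs in at least two factors, so the Cauchy--Schwarz inequality bounds the result by the product of the $\ell^2$ norms of the factors in those variables. What remains is at most $\sum_t\prod_{e\ni V_0}r_e(t)$, where $r_e(t)\le\rho_S\le1$ and $\sum_tr_e(t)^2\le1$. There are at least three factors, so this is at most $\rho_S$.

Otherwise every vertex meets exactly two edges, and by connectedness the graph is a cycle, or a path with a loop at each end. There are $2^{n-1}(n-1)!$ cycles, each contributing $\tr(S\Sigma)^n=\tr M^n$. For $n\ge3$ there are $2^{n-3}n!$ paths: order the edges up to reversal, and orient the $n-2$ inner ones. Each path contributes $y^\top S(\Sigma S)^{n-3}y$, where
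\[
y_c=\sum_{a,b}s_{ab}\cum(x_a,x_b,x_c)=\cov(R,x_c).
\]
Since $(u^\top y)^2\le u^\top\Sigma u\,\var R$ for every vector $u$, we can write $y=\Sigma^{1/2}z$ with $|z|^2\le\var R$. This proves \eqref{eq:cum}.

By $m$-dependence, $|y|\le C\sigma_S$ and $\|\Sigma\|_\op\le C$, so the path term is $O(\sigma_S^2)$. For $n=2$, the only contribution besides the cycles is $\sum s_{ab}s_{cd}\cum(x_a,x_b,x_c,x_d)$. It is $O(\sigma_S^2)$ for the same reason.
\end{proof}

\section{Proofs of Corollary \ref{cor:toep} and Theorem \ref{thm:spec}}\label{app:spec}

\begin{proof}[Proof of Corollary \ref{cor:toep}]
By \eqref{eq:smooth}, $\sqrt T|c_h-c_0|=o(\|A\|_F)$ for fixed $h$. Also $\sum_{h=0}^{N-1}(T-h)c_h^2\le\|A\|_F^2$ for every $N\le T$. Letting $T\to\infty$ and then $N\to\infty$ gives \eqref{eq:diag}.

The matrix $A^\lambda=(a_{st}e^{-\im\lambda(s-t)})$ is unitarily equivalent to $A$. Hence Theorem \ref{thm:main}(ii) and (iv) apply to the real and imaginary parts of finitely many $A^\lambda$. By part (i) for $G$, it remains to compute the limiting covariance when $X=G$. Isserlis' formula gives
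\[
\cov\big((\hat{\mathcal Q}_T^\lambda)_{ef},(\hat{\mathcal Q}_T^{\lambda'})_{e'f'}\big)
=\sum_{h,k}(C_h)_{ee'}(C_k)_{ff'}\,e^{-\im\lambda'(h-k)}\sum_{s,t}a_{st}a_{s-h,t-k}\,e^{-\im(\lambda-\lambda')(s-t)}+\cdots,
\]
where the dots stand for the same expression with $(\lambda',e',f')$ replaced by $(-\lambda',f',e')$.

By \eqref{eq:smooth} and \eqref{eq:row}, shifting one index of $(a_{st})$ by one changes the array by $o(\|A\|_F)$ in Frobenius norm. So $a_{s-h,t-k}$ may be replaced by $a_{st}$ in the inner sum, at a cost of $o(\|A\|_F^2)$. For the same reason,
\[
(1-e^{\im\theta})\sum_{s,t}a_{st}^2e^{\im\theta(s-t)}=\sum_{s,t}(a_{st}^2-a_{s-1,t}^2)e^{\im\theta(s-t)}=o(\|A\|_F^2).
\]
The inner sum divided by $\|A\|_F^2$ thus tends to $1_{\{\lambda\equiv\lambda'\}}$, and it is bounded by one. Dominated convergence and \eqref{eq:lin} give \eqref{eq:cov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
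We may assume $\alpha\le\alpha_p$. Take $c_h=w(h/B)$. Use Riemann sums on $|h|\le NB$ and the tail condition on $|h|>NB$, and let $N\to\infty$. This gives
\[
\|A\|_F^2\sim\kappa TB,\qquad \sum_h(c_h-c_{h-1})^2=o(B),
\]
so \eqref{eq:smooth} holds. The part of $A$ with $|s-t|\le NB$ has operator norm $O(NB)=o(\sqrt{TB})$. The rest has Frobenius norm at most $\varepsilon_N\sqrt{TB}$, where $\varepsilon_N\to0$. Hence \eqref{eq:op} holds.

Finally, \eqref{eq:muB} holds with a constant $\mu$ and the present $B$. For $p<4$, condition (B) then reads $T^{2/p}B^{1-2/p-2\alpha}=O(\sqrt{TB})$, which is \eqref{eq:star}. Corollary \ref{cor:toep} now applies.
\end{proof}

\section{Proofs for Section \ref{sec:sharp}}\label{app:sharp}

Put $a_{st}=w((s-t)/B)$ and $Q(Y,Z)=\sum_{s,t\le T}a_{st}Y_sZ_t$. We need two observations.

First, let $Y,Z$ be independent real causal processes, with $Z_t$ a function of $\epsilon_{t-L+1},\dots,\epsilon_t$. Then
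\begin{equation}\label{eq:far}
\|Q(Y,Z)\|_2\le\Theta_2(Y)\Theta_2(Z)\|A\|_F,\qquad
\Big\|\sum_{|s-t|\ge L}a_{st}Z_sZ_t\Big\|_2\le2\Theta_2(Z)^2\|A\|_F .
\end{equation}
To see this, expand both factors by \eqref{eq:W}, and in the second sum treat $s<t$ and $s>t$ separately. For fixed lags $i,j$, each product $W_{u,i}W_{v,j}$ has independent factors, and products with different $(u,v)$ are orthogonal.

Second, let $\Delta_1,\dots,\Delta_n$ be independent and symmetric with $\Prob(|\Delta_l|\ge x)\ge1/(2n)$. L\'evy's inequality gives
\begin{equation}\label{eq:levy}
\Prob\Big(\Big|\sum_l\Delta_l\Big|\ge x\Big)\ge\tfrac12\,\Prob\big(\max_l|\Delta_l|\ge x\big)\ge c_0:=\tfrac12(1-e^{-1/2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If the statistic were tight, then $Q(X,X)-Q(X',X')$ would be $O_\Prob(\sqrt{TB})$ for any process $X'$ with the same law as $X$, however it is coupled to $X$. We contradict this along a subsequence $T_k$.

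(a) Choose $T_k$ so that $\sum_k1/T_k\le1/2$ and the numbers $x_k=k(T_kB_{T_k})^{1/4}$ increase and satisfy $x_k\le2^{-k}T_k^{1/p}$. Let the $X_t$ be i.i.d.\ and symmetric, with $\Prob(|X_t|=x_k)=1/T_k$ and the remaining mass at zero. Then $\E|X_0|^p<\infty$. Let $X'$ be an independent copy of $X$.

The off-diagonal part of $Q(X,X)$ is $O_\Prob(\sqrt{TB})$ by \eqref{eq:far} with $L=1$. On the other hand, for $T=T_k$, \eqref{eq:levy} shows that $|\sum_{t\le T}(X_t^2-X_t'^2)|\ge k^2\sqrt{TB}$ with probability at least $c_0$.

(b) Fix $\theta\in(0,1/4)$ with $3\theta\le p\eta$, and $\varepsilon>0$ such that $\frac12\le w\le2$ on $[-\varepsilon,\varepsilon]$.

\emph{A building block.} For an integer $k$ and large $T$, put
\[
L=\lfloor\varepsilon B\rfloor,\qquad n=\lfloor T/(10L)\rfloor,\qquad z=\sqrt{2(1-2\theta)\log n},\qquad c=k(TB)^{1/4}/L .
\]
With i.i.d.\ standard normal innovations, define
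\[
U_t=L^{-1/2}\sum_{j=0}^{L-1}\epsilon_{t-j},\qquad g_t=\min\{1,(U_t-z)_+\},\qquad Z_t=c(g_t-\bar g),
\]
where $\bar g=\E g_t\to0$ as $T\to\infty$. We have
\[
|g_j-g_j^{\{0\}}|\le|U_j-U_j^{\{0\}}|\big(1_{\{U_j>z\}}+1_{\{U_j^{\{0\}}>z\}}\big).
\]
H\"older's inequality gives $\delta_{p,j}(Z)\le CcL^{-1/2}e^{-(1-\theta)z^2/(2p)}$ for $j<L$, and $\delta_{p,j}(Z)=0$ for $j\ge L$. Consequently,
\begin{equation}\label{eq:block}
\begin{aligned}
\Theta_{p,\alpha}(Z)&\le CcL^{1/2+\alpha}n^{-(1-3\theta)/p}\le CkB^\alpha(T/B)^{1/4-1/p+\eta},\\
\|Z_0\|_4&\le2ce^{-z^2/8}\le CkB^{-1/2}(T/B)^{\theta/2}.
\end{aligned}
\end{equation}

\emph{The block produces large fluctuations.} Up to an additive constant, $\sum_{|s-t|<L}a_{st}Z_sZ_t$ equals $c^2V$, where
\[
V=\sum_{|s-t|<L}a_{st}(g_sg_t-2\bar g\,g_s).
\]
Let $\ell=\lfloor\theta L\rfloor$. Choose intervals $I_1,\dots,I_n$ of length $L-\ell$ whose $2L$-neighborhoods $I_l^+$ are disjoint subsets of $\{1,\dots,T\}$. Let $\epsilon^*$ be obtained from $\epsilon$ by resampling the innovations in $\bigcup_lI_l$. A star marks quantities computed from $\epsilon^*$.

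Each term of $V$ involves an interval of fewer than $2L$ innovations. Let $V_l$ be the sum of the terms whose interval meets $I_l$. There are at most $10L^2$ of them, and they involve only $I_l^+$. Thus $V-V^*=\sum_l(V_l-V_l^*)$ is a sum of independent symmetric variables. Consider the two independent events
\[
E_1=\Big\{\sum_{t\in I_l}\epsilon_t\ge(z+17)\sqrt L\Big\},\qquad
E_2=\Big\{\Big|\sum_{t\in I}\epsilon_t^*\Big|\le8\sqrt L\ \text{ for all intervals }I\subset I_l^+\Big\}.
\]
Kolmogorov's inequality gives $\Prob(E_2)\ge1-5/16>1/2$. For large $T$, the normal tail gives
\[
\Prob(E_1)\ge\Prob\big(\epsilon_0\ge(z+17)/\sqrt{1-\theta}\big)\ge e^{-z^2/(2-4\theta)}=1/n .
\]
On $E_2$, all the relevant $U_t^*$ are at most $8<z$, so $V_l^*=0$. On $E_1\cap E_2$, each of the $\ell+1$ windows of length $L$ that contain $I_l$ has $U_t\ge z+1$, and hence $g_t=1$. All the products $a_{st}g_sg_t$ in $V$ are nonnegative. Therefore, for large $T$,
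\[
V_l\ge\tfrac12(\ell+1)^2-40\,\bar gL^2\ge\theta^2L^2/4 .
\]
By \eqref{eq:levy},
\begin{equation}\label{eq:big}
\Prob\big(c^2|V-V^*|\ge\tfrac14\theta^2k^2\sqrt{TB}\big)\ge c_0 .
\end{equation}

\emph{Assembling the blocks.} By (b) and \eqref{eq:block}, there are $T_k\uparrow\infty$ such that the block $Z^{(k)}$ built for $(k,T_k)$ satisfies \eqref{eq:big} and $\Theta_{p,\alpha}(Z^{(k)})\le2^{-k}$. If $B\ge T^\beta$, take $\theta<\beta$ as well; we can then also arrange $\|Z_0^{(k)}\|_4\le2^{-k}$.

Use independent innovations for different $k$ and put $X=\sum_kZ^{(k)}$. Then $\Theta_{p,\alpha}(X)\le1$, and $\|X_0\|_4\le1$ if $B\ge T^\beta$.

For $T=T_k$, write $X=Y+Z^{(k)}$ and let $X'=Y+Z^{(k)*}$, which has the same law as $X$. The term $Q(Y,Y)$ cancels in the difference of the two forms, and \eqref{eq:far} gives
\[
\big\|Q(X,X)-Q(X',X')-c^2(V-V^*)\big\|_2\le C\sqrt{TB}.
\]
By \eqref{eq:big}, this difference is not $O_\Prob(\sqrt{TB})$.
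\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGK} R.~J. Bhansali, L. Giraitis and P.~S. Kokoszka. Approximations and limit theory for quadratic forms of linear processes. \emph{Stochastic Process. Appl.} 117 (2007), 71--95.
\bibitem{dJ} P. de Jong. A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75 (1987), 261--277.
\bibitem{GK} L. Giraitis and H.~L. Koul. On asymptotic distributions of weighted sums of periodograms. \emph{Bernoulli} 19 (2013), 2389--2413.
\bibitem{GTT} L. Giraitis, M. Taniguchi and M.~S. Taqqu. Asymptotic normality of quadratic forms of martingale differences. \emph{Stat. Inference Stoch. Process.} 20 (2017), 315--327.
\bibitem{GT} F. G\"otze and A.~N. Tikhomirov. Asymptotic distribution of quadratic forms. \emph{Ann. Probab.} 27 (1999), 1072--1098.
\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis. \emph{Analysis in Banach Spaces}, Vols.\ I and II. Springer, 2016 and 2017.
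\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KSH} R. Kartsioukas, S. Stoev and T. Hsing. Spectral density estimation of function-valued spatial processes. arXiv:2302.02247.
\bibitem{LS} J. Lee and S. Subba Rao. A note on general quadratic forms of nonstationary stochastic processes. \emph{Statistics} 51 (2017), 949--968.
\bibitem{LeoShi} V.~P. Leonov and A.~N. Shiryaev. On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.} 4 (1959), 319--329.
\bibitem{LW} W. Liu and W.~B. Wu. Asymptotics of spectral density estimates. \emph{Econometric Theory} 26 (2010), 1218--1245.
\bibitem{LXW} W. Liu, H. Xiao and W.~B. Wu. Probability and moment inequalities under dependence. \emph{Statist. Sinica} 23 (2013), 1257--1272.
\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert. Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. \emph{Ann. Probab.} 38 (2010), 1947--1985.
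\bibitem{NP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.
\bibitem{PT} V.~M. Panaretos and S. Tavakoli. Fourier analysis of stationary time series in function space. \emph{Ann. Statist.} 41 (2013), 568--603.
\bibitem{RKP} D. Rademacher, J.-P. Krei{\ss} and E. Paparoditis. Asymptotic normality of spectral means of Hilbert space valued random processes. \emph{Stochastic Process. Appl.} 173 (2024), 104357.
\bibitem{Rotar} V.~I. Rotar'. Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} 9 (1979), 511--530.
\bibitem{vD} A. van Delft. A note on quadratic forms of stationary functional time series under mild conditions. \emph{Stochastic Process. Appl.} 130 (2020), 4206--4251; arXiv:1905.13186.
\bibitem{Wu} W.~B. Wu. Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 14150--14154.
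\bibitem{WS} W.~B. Wu and X. Shao. A limit theorem for quadratic forms and its applications. \emph{Econometric Theory} 23 (2007), 930--951.
\bibitem{WW} W.~B. Wu and Y.~N. Wu. Performance bounds for parameter estimates of high-dimensional linear models with correlated errors. \emph{Electron. J. Stat.} 10 (2016), 352--379.
\bibitem{Zhang} Y. Zhang. ANOVA for high-dimensional non-stationary time series. arXiv:2509.09079.
\bibitem{Zhou} Z. Zhou. Inference of weighted $V$-statistics for nonstationary time series and its applications. \emph{Ann. Statist.} 42 (2014), 87--114.
\end{thebibliography}

\end{document}
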